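\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[centering,totalwidth=400pt,totalheight=620pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\Sp}{\mathrm{S}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\up}[1]{({>}\,#1)}
\newcommand{\off}[1]{({\nleq}\,#1)}

\title{On simply presented and cellular valuated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A valuated abelian $p$-group is simply presented when it is free on a valuated
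forest. We show that a direct summand of such a group need not be simply
presented: for each prime $p$ there is a countable counterexample of exponent
$p^3$, and there is no counterexample of smaller exponent. We also determine the
summands, in all cardinalities. They are the \emph{cellular} groups, those built
by successively adjoining suitably independent $p$th roots, and they are
classified by Ulm invariants indexed by trees. A countable summand is simply
presented just when its invariants satisfy a cofinality condition.
\end{abstract}

\maketitle

\section{Introduction}

The structure theory of abelian $p$-groups centres on one class of groups, which
can be reached in three ways. The \emph{simply presented} groups of Crawley and
Hales~\cite{CH} are given by generators and by relations of the forms $px=y$ and
$px=0$. The \emph{totally projective} groups are defined by a homological
condition. The groups with a \emph{nice composition series} are built up one
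cyclic factor at a time, in a manner compatible with heights. For reduced groups
these three notions coincide, and the groups they describe are determined by
their Ulm invariants~\cite{CH,Hill}; see~\cite[Chapter~XII]{Fuchs}. One
consequence, which is far from evident in terms of presentations, is that a
summand of a simply presented $p$-group is simply presented. For mixed groups
the corresponding statement fails, and the summands form a larger class with a
classification of its own~\cite{Warfield}.

To study a subgroup together with its position in an ambient $p$-group, one
labels each of its elements with its ambient height. The result is a
\emph{valuated group} in the sense of Richman and Walker~\cite{RW}. Simple
presentations were carried over to this setting in 1977 by Hunter, Richman and
Walker~\cite{HRW77}: the generators now form a forest whose nodes bear values.
The resulting groups account for much of what is understood about subgroups of
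$p$-groups. For example, the valuated groups arising from subgroups of
$p^5$-bounded groups are direct sums of simply presented ones and of copies of
two exceptional groups~\cite{RW5}. The survey~\cite{Kvamme} describes their place
in representation theory.

Part of the classical theory is known to survive. It was shown in~\cite{HRW77}
that a finite simply presented valuated group is a direct sum of indecomposable
simply presented ones, so that by the Krull--Schmidt theorem its summands are
simply presented. Ulm invariants indexed by valuated trees were studied
in~\cite{BHW}, and an Ulm theorem for simply presented valuated groups was given
in~\cite{HRW87}. For infinite forests, however, a decomposition into
indecomposables need not exist, and the argument for summands breaks down. This
leaves the question: \emph{is every summand of a simply presented valuated
$p$-group simply presented?} As far as we know, it has not been answered.

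Our first objective is to answer it. The answer is negative, already for
countable groups of exponent $p^3$, although it is positive for all groups of
exponent $p^2$. The failure comes from a feature which ordinary $p$-groups lack.
The divisibility of an element of a valuated group is measured by a tree rather
than by an ordinal, and two trees may be incomparable. An element can then
acquire arbitrarily good $p$th roots as differences of elements of incomparable
divisibility, without having any root that could serve as a generator in a simple
presentation.

Since the summands form a strictly larger class, they call for a description of
their own, and our second objective is to give one. We find that the notion of
nice composition series, suitably adapted, describes exactly the summands, and
that Ulm's theorem holds for all of them. So two of the classical descriptions
come apart in the valuated setting, and the classification extends to the larger
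of the two classes.

The paper is arranged as follows. In Section~\ref{sec:cell} we filter a valuated
group by trees, define cellular groups, and prove that they are precisely the
summands of simply presented groups (Theorem~\ref{thm:char}). The main difficulty
is that a finite subgroup need not be compatible with this filtration, whereas
classically every finite subgroup is nice. It is overcome by
Lemma~\ref{lem:hull}, a rigidity property of the smallest compatible subgroups
containing a given element. In Section~\ref{sec:ulm} we classify the cellular
groups (Theorem~\ref{thm:ulm}). In Section~\ref{sec:closure} we determine which
countable cellular groups are simply presented (Theorem~\ref{thm:crit}), and give
the counterexample (Theorem~\ref{thm:example}). Finally, Section~\ref{sec:p2}
shows that its exponent is the least possible. A reader interested only in the
counterexample needs just Lemmas~\ref{lem:exp} and~\ref{lem:kernel},
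Proposition~\ref{prop:forest}, Corollary~\ref{cor:count} and the first paragraph
of the proof of Theorem~\ref{thm:crit}.

We claim no novelty for the use of trees as generalised heights, for the
invariants that go with it, or for the simply presented case of
Theorem~\ref{thm:ulm}. These belong to~\cite{BHW,HRW77,HRW87}, which we cite
without comparing formulations in detail; beyond the basic construction of a
group from a forest, we prove everything that we use. Our transfinite arguments
follow the patterns of Kaplansky~\cite{Kaplansky} and Hill~\cite{Hill}, and the
one-step extension in Section~\ref{sec:ulm} follows that of Kaplansky and
Mackey~\cite{KM}.

\section{Cellular groups}\label{sec:cell}

In this section we define cellular groups and identify them with the summands of
simply presented groups. We begin by recalling the objects involved.

Throughout, $p$ is a fixed prime and all groups are abelian $p$-groups. A
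\emph{value} is an ordinal or the symbol $\infty$, which exceeds all ordinals and
satisfies $\infty+1=\infty$. A \emph{valuated group} is a group $G$ with a
function $v$ to values such that
\[
v(0)=\infty,\qquad v(g-h)\geq\min(v(g),v(h)),\qquad v(pg)\geq v(g)+1 .
\]
A \emph{morphism} is a homomorphism which does not decrease values. A direct sum
is valued by the minimum of the values of the components, and summands are always
meant in this sense; they are the images of idempotent morphisms.

A \emph{forest} is a set $X$ with an element $0$, an operation $x\mapsto px$ and
a function $v$ to values, such that $p0=0$, each $x$ has $p^nx=0$ for some $n$,
and $v(px)\geq v(x)+1$. Its non-zero elements are \emph{nodes}. A node $x$ is a
\emph{root} if $px=0$, and otherwise is a \emph{child} of $px$. The forgetful
functor from valuated groups to forests has a left adjoint $\Sp$, constructed
in~\cite{HRW77}. The group $\Sp(X)$ is generated by $X$, subject to the relations
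identifying $0$ and the operation $p$ with those of the group. Each of its
elements is uniquely a finite sum $\sum g_xx$ over nodes, with $0\leq g_x<p$, and
has value $\min\{v(x):g_x\neq0\}$. A valuated group is \emph{simply presented} if
it is isomorphic to some $\Sp(X)$.

An \emph{infinite branch} is a sequence of nodes with $px_{n+1}=x_n$, and a
forest without one is \emph{well-founded}. A valuated group is \emph{reduced} if
it has no non-zero divisible subgroup, or equivalently if its underlying forest
is well-founded. Divisible groups play no part in our problem. Indeed, the
largest divisible subgroup $dG$ of $G$ has all values $\infty$, so it is simply
presented and $G\cong dG\oplus G/dG$. Moreover, $\Sp(X)/d\Sp(X)$ is presented by
the well-founded forest obtained on identifying with $0$ all nodes which lie on
infinite branches. (That a well-founded forest presents a reduced group is part
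of Proposition~\ref{prop:forest}.) Thus $G$ is simply presented, or a summand of
a simply presented group, just when $G/dG$ is so by way of a well-founded forest.
\emph{From now on, valuated groups are reduced and forests are well-founded.}

A \emph{tree} is a forest with exactly one root. By a \emph{map} from a tree $T$
to a forest $X$ we mean a function $f$ from the nodes of $T$ to $X$ which does not
decrease values and satisfies $f(pt)=pf(t)$ for each node $t$ other than the
root. Write $T\leq T'$ if some map $T\to T'$ takes root to root. This is a
preorder, and its equivalence classes, which we call \emph{types}, form a
partially ordered class. We identify a value $\alpha$ with the type of the
one-node tree of that value. The type $\tau x$ of a node $x$ of a forest is that
of the tree with root $x$ formed by the nodes $z$ with $p^kz=x$ for some
$k\geq0$.

Let $T^+$ be obtained from $T$ by making its root $r$ the only child of a new
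root, of value $v(r)+1$. This operation is monotone, and $T<T^+$. Indeed,
$t\mapsto pt$ shows that $T\leq T^+$. If also $T^+\leq T$, we would have a map
$f\colon T\to T$ with $pf(r)=r$, and the nodes $f^n(r)$ would form an infinite
branch. For a type $Z$, we put
\[
\ch(Z)=\{T: T^+\leq Z\}.
\]
This is the down-set generated by the types of the children of the root of $Z$.
A type $Z$ is determined by $\ch(Z)$ and the value of its root.

For a valuated group $G$, let $G(T)$ consist of the images of the root under maps
$T\to G$. Maps may be added and subtracted pointwise, so this is a subgroup, and
we have
\begin{equation}\label{eq:filt}
G(T')\subseteq G(T)\ \text{ if $T\leq T'$},\qquad\qquad G(T^+)=pG(T).
\end{equation}
Since $G(\alpha)=\{g:v(g)\geq\alpha\}$, a homomorphism is a morphism just when it
preserves all of these subgroups.

We shall need to pass to quotients, and so it is convenient to retain
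only~\eqref{eq:filt}. A \emph{filtered group} is a group with subgroups $G(T)$
satisfying~\eqref{eq:filt}, and a homomorphism is \emph{filtered} if it preserves
them. A quotient $G/A$ is filtered by the images of the $G(T)$. The image $H$ of
a filtered idempotent is filtered by the $H\cap G(T)$; for a summand of a
valuated group, this is the filtration given by its own valuation. For an up-set
$\cU$ of types we write $G(\cU)=\sum_{T\in\cU}G(T)$, which in particular gives a
meaning to $G\up T$ and $G\off T$. We put
\[
\gr_TG=G(T)\,/\,(G(T)\cap G\off T),
\]
and write $[g]$ for the class of $g\in G(T)$. Since $T<T^+$, this is a vector
space over $\Fp$, and $\gr_T$ is an additive functor.

A \emph{cell system} in a filtered group $G$ is a well-ordered family $B$ of
elements, each $b$ being assigned a type $\tau b$ with $b\in G(\tau b)$, such
that:
\begin{enumerate}[(C1)]
\item each $pb$ lies in the subgroup generated by the predecessors of $b$;
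\item for each $T$, the classes $[b]$ with $\tau b=T$ are linearly independent in
$\gr_TG$.
\end{enumerate}
A \emph{cell basis} is a cell system which generates $G$, and $G$ is
\emph{cellular} if it has one. We can now state the result of this section.

\begin{Theorem}\label{thm:char}
For a valuated group $G$, the following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is a summand of a simply presented valuated group;
\item the counit $\varepsilon\colon\Sp(G)\to G$ has a section;
\item $G$ is cellular.
\end{enumerate}
\end{Theorem}

Its proof occupies the rest of the section. We show first that a cell system
determines the filtration on the subgroup it generates.

\begin{Lemma}\label{lem:exp}
Let $B$ be a cell system in $G$. Each $a\in\gen B$ is uniquely a finite sum
$\sum a_bb$ with $0\leq a_b<p$. For an up-set $\cU$, we have $a\in G(\cU)$ if and
only if $\tau b\in\cU$ whenever $a_b\neq0$.
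\end{Lemma}

\begin{proof}
Existence follows from (C1) by transfinite induction. Now consider a finite sum
$\sum n_bb$ lying in $G(\cU)$, with all coefficients prime to $p$, and suppose
that some type occurring in it is not in $\cU$. Then some minimal occurring type
$T$ is not in $\cU$. We have $G(\cU)\subseteq G\off T$, and the terms of type
other than $T$ also lie in $G\off T$. Hence $\sum_{\tau b=T}n_b[b]=0$, contrary
to (C2). This proves the non-trivial direction of the last assertion. Taking
$\cU$ empty, and applying it to a difference of two expansions, proves
uniqueness.
\end{proof}

We write $\supp a$ for the set of $b$ with $a_b\neq0$. If $A=\gen B$, we write
$\gr_TA$ for the image of $A\cap G(T)$ in $\gr_TG$; by the lemma, the members of
$B$ of type $T$ give a basis for it. The lemma also shows that a cellular group
has $G(T)\cap G\off T=G\up T$, so that $\gr_TG=G(T)/G\up T$.

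\begin{Proposition}\label{prop:forest}
For a forest $X$, the group $G=\Sp(X)$ is reduced, and the nodes $x$, with their
types $\tau x$, form a cell basis for it.
\end{Proposition}

\begin{proof}
For a node $x$, define a homomorphism $\chi_x\colon G\to\mathbb Q/\mathbb Z$ by
sending a node $z$ to $p^{-k-1}$ if $p^kz=x$, and to $0$ if there is no such
$k\geq0$. This respects the relations. Evaluating on nodes shows that
\[
\chi_x(pg)=\sum_{py=x}\chi_y(g)\qquad(g\in G).
\]
So if $\chi_x(pg)\neq0$, then $\chi_y(g)\neq0$ for some child $y$ of $x$. The
$\chi_x$ separate the elements of $G$, as we see on taking $x$ of greatest order
in the expansion of a non-zero element. A non-zero divisible subgroup would
therefore yield an infinite branch, and so $G$ is reduced.

We claim that $\chi_x$ vanishes on $G\off{\tau x}$. Let $f\colon T\to G$ be a map
such that $\chi_x(fr)\neq0$, where $r$ is the root. Starting from $\varphi r=x$,
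the displayed formula lets us choose nodes $\varphi t$ recursively, with
$p\varphi(t)=\varphi(pt)$ for $t\neq r$ and with $\chi_{\varphi t}(ft)\neq0$. The
last condition means that the expansion of $ft$ involves a node $z$ with
$p^kz=\varphi t$ for some $k$, so that $v(t)\leq v(ft)\leq v(\varphi t)$. Thus
$T\leq\tau x$, as claimed.

Now well-order the nodes so that those of smaller order come first. Then (C1)
holds, and clearly $x\in G(\tau x)$. Since the type of a node strictly exceeds
those of its children, $\chi_x$ vanishes on all other nodes of type $\tau x$. As
$\chi_x(x)=1/p$, the claim gives (C2).
\end{proof}

Call a subset $C$ of a cell system \emph{closed} if $\supp pb\subseteq C$ for all
$b\in C$. A closed subset is a cell system, and may be made an initial segment by
reordering. By transfinite induction, each finite subset lies in a finite closed
one. By Lemma~\ref{lem:exp}, the members of $\supp pb$ have types greater than
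$\tau b$. Hence the members whose types lie in a given up-set form a closed
subset, and a finite cell system may be ordered so that $b$ precedes $b'$
whenever $\tau b>\tau b'$.

Let $A$ be generated by a cell system $C$. A \emph{cell of type $T$ over $A$} is
an element $x\in G(T)$ with $px\in A$ and $[x]\notin\gr_TA$; this says that $C$
followed by $x$ is a cell system. We call $A$ a \emph{subcomplex} if $G/A$ is
cellular.

\begin{Lemma}\label{lem:quot}
Let $A\subseteq G$ be generated by a cell system $C$.
\begin{enumerate}[(a)]
\item Let $E$ be a well-ordered family of elements $b\in G(\tau b)$. Then $C$
followed by $E$ is a cell system in $G$ just when the image of $E$ is one in
$G/A$.
\item If $A$ is a subcomplex and $x$ is a cell over $A$, then $A+\gen x$ is a
subcomplex.
\item If $A$ is a subcomplex, then each finite subset of $G$ lies in a subcomplex
obtained from $A$ by adjoining finitely many cells.
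\end{enumerate}
\end{Lemma}

\begin{proof}
For (a), it suffices to show that the surjection $\gr_TG\to\gr_T(G/A)$ has kernel
$\gr_TA$. Suppose that $g\in G(T)$ is congruent modulo $G\off T$ to some
$a\in A$. Then $a\in G(T)+G\off T$, so by Lemma~\ref{lem:exp} each member of
$\supp a$ has type $T$ or lies in $G\off T$. Thus $[g]\in\gr_TA$, as required.

For (b), we may by (a) assume that $A=0$. Let $x$ have type $T$, let $B$ be a
cell basis, and let $F$ be a finite closed subset containing $\supp x$, ordered
with greater types first. All members of $\supp x$ have type at least $T$, and
some have type exactly $T$. So the last of them, say $b_0$, has type $T$, and it
lies in the subgroup generated by $x$ and its own predecessors in $F$. It follows
that $x$, followed by $F\setminus\{b_0\}$ and then by $B\setminus F$, is a cell
basis. By (a), $G/\gen x$ is cellular.

For (c), lift a large enough finite closed subset of a cell basis of $G/A$, and
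apply (a) and (b).
\end{proof}

Given a cell basis of $G$, we call a subgroup \emph{standard} if it is generated
by a closed subset. Standard subgroups are subcomplexes, by part (a). They are
closed under arbitrary sums, and each finite subset of $G$ lies in a finite
standard subgroup. We shall use them to pass through the limit stages of
transfinite constructions.

\begin{Lemma}\label{lem:ext}
Let $A\subseteq G$ be a subcomplex, let $G'$ be a filtered group, and let
$f\colon A\to G'$ be a homomorphism with $f(A\cap G(R))\subseteq G'(R)$ for all
types $R$. If $x$ is a cell of type $T$ over $A$, then there exists $x'\in G'(T)$
with $px'=f(px)$. For any such $x'$, the assignment $x\mapsto x'$ extends $f$ to
a homomorphism on $A+\gen x$ with the same property. Consequently, $f$ extends to
a filtered homomorphism $G\to G'$.
\end{Lemma}

\begin{proof}
We have $f(px)\in G'(T^+)=pG'(T)$, so $x'$ exists. The extension is well defined
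because $x\notin A$. If $a+nx\in G(R)$ with $a\in A$ and $0<n<p$, then
Lemma~\ref{lem:exp} gives $T\geq R$ and $a\in G(R)$, whence $fa+nx'\in G'(R)$.
For the last assertion, repeat this step along a lift of a cell basis of $G/A$.
\end{proof}

We come now to the central lemma. It says that an endomorphism which kills an
element must kill, to leading order, any smallest subcomplex containing it.

\begin{Lemma}\label{lem:hull}
Let $G$ be cellular, let $h\in G$, and let $F=\gen C$ be a finite subcomplex of
least order containing $h$, where $C$ is a cell system. If $\delta$ is a filtered
endomorphism of $G$ with $\delta h=0$, then $\delta b\in G\up{\tau b}$ for every
$b\in C$.
\end{Lemma}

\begin{proof}
Suppose not. Among the members of $C$ for which the conclusion fails, choose $x$
of minimal type $T$. We shall construct a smaller subcomplex containing $h$.

Let $C_0$ consist of the members of $C$ of type greater than $T$, let
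$F_0=\gen{C_0}$, and let $\pi\colon G\to G/F_0$ be the quotient map. By
Lemma~\ref{lem:exp}, $\pi x$ has order $p$. Since $[\delta x]\neq0$, there is a
linear form $\ell$ on $\gr_TG$ with $\ell[\delta x]=1$. The subgroup
$A=G(T)+G\off T$ is standard, and $A/G\off T\cong\gr_TG$. So there is a
homomorphism $A\to G/F_0$ which kills $G\off T$ and sends $g\in G(T)$ to
$\ell[g]\cdot\pi x$. It takes $A\cap G(R)$ into $\pi G(R)$: for $R\leq T$ because
$x\in G(R)$, and for $R\nleq T$ because it kills $G(R)$. By Lemma~\ref{lem:ext},
it extends to a filtered homomorphism $\gamma\colon G\to G/F_0$.

Put $\theta=\pi-\gamma\delta$. Then $\theta h=\pi h$, and $\theta$ kills both
$F_0$ and $x$. Hence
\[
F'=\pi^{-1}(\theta F)
\]
contains $h$ and has order at most $|F|/p$. It remains to show that $F'$ is a
subcomplex. For each $b\in C\setminus C_0$ other than $x$, we choose
$b'\in G(\tau b)$ with $\pi b'=\theta b$, as follows.
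\begin{itemize}
\item If $\tau b\nleq T$, then $\gamma\delta b=0$, and we take $b'=b$.
\item If $\tau b=T$, we take $b'=b-nx$, where the integer $n$ represents
$\ell[\delta b]$.
\item If $\tau b<T$, then $\delta b\in G\up{\tau b}$ by the minimality of $T$. As
$\gamma$ is filtered, we may take $b'\in b+G\up{\tau b}$.
\end{itemize}
Consider $C_0$ followed by the elements $b'$, which inherit their order and their
types from $C$. This family generates $F'$. It satisfies (C2) by the description
of the $b'$. It satisfies (C1) because $\pi(pb')=\theta(pb)$, and $\theta$ sends
each predecessor $c$ of $b$ either to $0$ or to $\pi c'$. So it is a finite cell
system, and $F'$ is a subcomplex by Lemma~\ref{lem:quot}(b). This contradicts the
choice of $F$.
\end{proof}

\begin{Proposition}\label{prop:summand}
If $e$ is a filtered idempotent on a cellular group $G$, then $H=eG$ is cellular.
\end{Proposition}

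\begin{proof}
Since $\gr_TH\to\gr_TG$ is a split injection, a family in $H$ is a cell system in
$H$ just when it is one in $G$. Given $h\in H$, apply Lemma~\ref{lem:hull} with
$\delta=1-e$. We obtain a finite cell system $C$ with $h\in\gen C$ and $[eb]=[b]$
for all $b\in C$. Thus $eC$ is a finite cell system in $H$, and $h=eh$ lies in
$\gen{eC}$.

More generally, any finite cell system $D$ in $H$ can be lengthened to a finite
one whose span contains $h$. Indeed, $G/\gen D$ is cellular by
Lemma~\ref{lem:quot}(b), and $e$ induces an idempotent on it with image
$H/\gen D$. We apply the preceding paragraph there, and lift the result by
Lemma~\ref{lem:quot}(a).

Fix a cell basis of $G$. Starting from any finite standard subgroup $N_0$, we can
now choose finite standard subgroups $N_n$, and finite cell systems $D_n$ in $H$
each lengthening the last, such that
\[
eN_n\subseteq\gen{D_n}\qquad\text{and}\qquad N_n+\gen{D_n}\subseteq N_{n+1}.
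\]
Then $N=\bigcup N_n$ is standard and $e$-invariant, and $eN$ is generated by the
cell system $\bigcup D_n$.

Finally, suppose that $N\neq G$ is any standard $e$-invariant subgroup for which
$eN$ is generated by a cell system $D$. The remaining members of the cell basis
form a cell basis of $G/N$, and $e$ induces an idempotent on $G/N$ whose image is
$H/eN$ as a filtered group. Applying the preceding paragraph to this idempotent,
and then Lemma~\ref{lem:quot}(a), we obtain a strictly larger subgroup $N'$ of
the same kind, with a cell system for $eN'$ that lengthens $D$. We iterate,
taking unions at limit stages, until we reach $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Clearly (ii) implies (i), and (i) implies (iii) by
Propositions~\ref{prop:forest} and~\ref{prop:summand}. So let $G$ be cellular.
Write $\hat g\in\Sp(G)$ for the generator corresponding to $g\in G$. The function
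$g\mapsto\hat g$ preserves $0$, values and multiplication by $p$, and so it takes
$G(T)$ into $\Sp(G)(T)$.

We build a filtered section $s$ of $\varepsilon$ along a cell basis, using
Lemma~\ref{lem:ext}. At a cell $x$ of type $T$, choose $m\in\Sp(G)(T)$ with
$pm=s(px)$. Then $g=\varepsilon m-x$ lies in $G(T)$ and has $pg=0$. Hence
$x'=m-\hat g$ lies in $\Sp(G)(T)$ and satisfies $px'=s(px)$ and
$\varepsilon x'=x$. We put $s(x)=x'$.
\end{proof}

\section{Classification of cellular groups}\label{sec:ulm}

We now extend Ulm's theorem from the simply presented groups to their summands.
For a filtered group $G$ and a type $T$, define
\[
U_TG=\{[g]: g\in G(T),\ pg=0\}\subseteq\gr_TG .
\]
This is an additive functor of $G$, and its dimension is the \emph{$T$th Ulm
invariant}. To compute it, we use the quotient $V_TG=pG(T)/pG\up T$, which is a
vector space because $pG(T)\subseteq G\up T$. Note that by~\eqref{eq:filt} we
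have
\begin{equation}\label{eq:V}
pG\up T=G(\cV_T),\qquad\text{where}\quad
\cV_T=\{Z:\ch(Z)\text{ contains a type }>T\}.
\end{equation}

\begin{Lemma}\label{lem:kernel}
Let $G$ be cellular.
\begin{enumerate}[(a)]
\item Multiplication by $p$ induces a surjection $\gr_TG\to V_TG$ with kernel
$U_TG$.
\item Let $Y$ be a cell system in $G$. The members $z$ of $Y$ with
$T\in\ch(\tau z)$ lie in $pG(T)$. Those for which $T$ is maximal in
$\ch(\tau z)$ are linearly independent in $V_TG$, and the others vanish there.
\end{enumerate}
\end{Lemma}

\begin{proof}
The surjection exists since $\gr_TG=G(T)/G\up T$, and it clearly kills $U_TG$.
Conversely, if $g\in G(T)$ and $pg=pw$ with $w\in G\up T$, then
$[g]=[g-w]\in U_TG$. Part (b) follows from~\eqref{eq:V} and Lemma~\ref{lem:exp}.
\end{proof}

For a simply presented group, the invariants can therefore be read off from the
forest.

\begin{Corollary}\label{cor:count}
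Let $X$ be a forest, and let $n_T(z)$ be the number of children of type $T$ of a
node $z$. Then $\dim U_T\Sp(X)$ is the number of roots of type $T$, plus a
contribution from each node $z$. This contribution is $n_T(z)-1$ if $T$ is a
maximal member of $\ch(\tau z)$, and is $n_T(z)$ otherwise.
\end{Corollary}

\begin{proof}
The nodes of type $T$ give a basis of $\gr_T\Sp(X)$ by
Proposition~\ref{prop:forest}, and Lemma~\ref{lem:kernel}(b) describes their
images in $V_T\Sp(X)$.
\end{proof}

\begin{Theorem}\label{thm:ulm}
Let $G$ and $G'$ be cellular. Every family of linear isomorphisms
$u_T\colon U_TG\to U_TG'$ is induced by an isomorphism of filtered groups
$G\to G'$. In particular, two summands of simply presented valuated groups are
isomorphic just when they have the same Ulm invariants.
\end{Theorem}

\begin{proof}
Let $f\colon A\to A'$ be an isomorphism between subcomplexes such that
$f(A\cap G(T))=A'\cap G'(T)$ for all $T$. By Lemma~\ref{lem:exp}, the same holds
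with any up-set in place of $T$. Hence $f$ induces isomorphisms
$\gr_TA\to\gr_TA'$. Moreover, by~\eqref{eq:V} and Lemma~\ref{lem:kernel}(a), an
element $a\in A\cap G(T)$ has $[a]\in U_TG$ just when $[fa]\in U_TG'$. Call $f$
\emph{compatible} if $[fa]=u_T[a]$ for all such $a$ and all $T$. This condition
is symmetric in $G$ and $G'$.

We claim that a compatible $f$ extends compatibly over any cell $x$ over $A$. Let
$x$ have type $T$. There are two cases.

Suppose first that $[x]\in\gr_TA+U_TG$. On subtracting an element of
$A\cap G(T)$, we may assume that $[x]\in U_TG$. Then $px\in G(\cV_T)$, so that
$f(px)=pw$ for some $w\in G'\up T$. Choose $s\in G'(T)$ with $ps=0$ and
$[s]=u_T[x]$, and put $x'=s+w$. If $[x']=[fa]$ for some $a\in A\cap G(T)$, then
$[a]\in U_TG$ and $u_T[a]=u_T[x]$, which is impossible as $[x]\notin\gr_TA$. So
$x'$ is a cell over $A'$.

Suppose next that $[x]\notin\gr_TA+U_TG$. Choose any $x'\in G'(T)$ with
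$px'=f(px)$. If $[x'-fa]\in U_TG'$ for some $a\in A\cap G(T)$, then
$f(px-pa)\in G'(\cV_T)$. This gives $p(x-a)\in G(\cV_T)$ and so $[x-a]\in U_TG$,
a contradiction. Thus $[x']\notin\gr_TA'+U_TG'$, and again $x'$ is a cell over
$A'$.

In either case, we extend $f$ by $x\mapsto x'$. By Lemma~\ref{lem:ext}, applied
in both directions, the extension respects the filtrations. It is compatible at
$T$, because $\gr_TA\cap U_TG$ has been enlarged by $[x]$ in the first case, where
$[x']=u_T[x]$, and is unchanged in the second. It is compatible at each $R\neq T$,
because $\gr_RA$ and the map induced on it are unchanged. This proves the claim.

Now fix cell bases of $G$ and $G'$, and suppose that $f$ is compatible with $A$
and $A'$ standard; we may begin with $A=A'=0$. By the claim and
Lemma~\ref{lem:quot}(c), we can extend $f$ by finitely many cells so as to
include any given finite set in its domain, or in its range. We do this
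alternately on the two sides. At each step we include a finite standard subgroup
containing all of the cells adjoined so far on that side, and at the first steps
we also include any prescribed elements. After $\omega$ steps, the domain and
range are again standard. Iterating, and taking unions at limit stages, we
exhaust both groups.
\end{proof}

\section{Closure properties}\label{sec:closure}

We now compare the cellular groups with the simply presented ones. In a forest,
the children of a node $z$ have types cofinal in $\ch(\tau z)$. By
Corollary~\ref{cor:count}, each child whose type is not maximal there contributes
to an Ulm invariant. This leads to the following condition on a valuated group
$G$:
\begin{itemize}
\item[$(\ast)$] whenever $\gr_ZG\neq0$ and $R\in\ch(Z)$, there is $T\geq R$ in
$\ch(Z)$ such that either $T$ is maximal in $\ch(Z)$ or $U_TG\neq0$.
\end{itemize}

\begin{Theorem}\label{thm:crit}
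Every simply presented valuated group satisfies $(\ast)$. A countable valuated
group is simply presented just when it is cellular and satisfies $(\ast)$.
\end{Theorem}

\begin{proof}
Let $G=\Sp(X)$. If $\gr_ZG\neq0$, then some node $z$ has type $Z$. Given
$R\in\ch(Z)$, this node has a child of some type $T\geq R$. If $T$ is not maximal
in $\ch(Z)$, then $U_TG\neq0$ by Corollary~\ref{cor:count}. So $(\ast)$ holds.

Conversely, let $G$ be countable and cellular, and suppose that it satisfies
$(\ast)$. We shall construct a cell system $Y$ with $pY\subseteq Y\cup\{0\}$ such
that:
\begin{enumerate}[(1)]
\item every element of every $U_TG$ lies in $\gr_T\gen Y$;
\item whenever $y\in Y$ and $R\in\ch(\tau y)$, the element $y$ has a child in $Y$
of type at least $R$.
\end{enumerate}
In (2), it is enough to treat those $R$ with $\gr_RG\neq0$. Indeed, these are
cofinal in $\ch(\tau y)$ by $(\ast)$, since a maximal member $T$ has $V_TG\neq0$
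by Lemma~\ref{lem:kernel}(b). As $G$ has a countable cell basis, there are thus
only countably many requirements, and each stays satisfied once it has been met.
So it suffices to show that a finite $Y$ which fails one of them can be made to
meet it by adjoining one cell.

For (1), we adjoin a representative of the given class which is killed by $p$.
For (2), suppose first that $R\leq T$ for some maximal $T\in\ch(\tau y)$. Choose
$x\in G(T)$ with $px=y$. Since $y$ has no child of type $T$ in $Y$,
Lemma~\ref{lem:kernel}(b) shows that its class in $V_TG$ lies outside the image
of $\gr_T\gen Y$. So $x$ is a cell over $\gen Y$, and we adjoin it.

Suppose instead that $R$ lies below no maximal member of $\ch(\tau y)$. Repeated
use of $(\ast)$ gives infinitely many $T\geq R$ in $\ch(\tau y)$ with
$U_TG\neq0$. Choose one which is not the type of any member of $Y$, and choose
$x\in G(T)$ with $px=y$. By adding, if necessary, an element of $G(T)$ which is
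killed by $p$ and has non-zero class, we may arrange that $[x]\neq0$. Then $x$ is
a cell over $\gen Y$, and we adjoin it. This completes the construction.

Now $Y\cup\{0\}$ is a subforest of $G$. By Lemma~\ref{lem:exp}, the value of
$y\in Y$ is that of the root of its assigned type $\tau y$, and the assigned
types of its children lie in $\ch(\tau y)$. By (2), they are cofinal there. It
follows by well-founded induction that $\tau y$ is also the type of $y$ as a node
of this forest. Let $G_0$ be the group that the forest presents, and
$j\colon G_0\to G$ the induced morphism. By Proposition~\ref{prop:forest},
$\gr_Tj$ is injective with image $\gr_T\gen Y$, and by Lemma~\ref{lem:kernel},
$V_Tj$ is injective. Hence $U_Tj$ is injective with image
$\gr_T\gen Y\cap U_TG$, which is all of $U_TG$ by (1). Thus $G_0$ and $G$ have
the same Ulm invariants, and Theorem~\ref{thm:ulm} shows that they are
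isomorphic.
\end{proof}

Condition $(\ast)$ need not pass to summands, since a node and the invariants
contributed by its children may fall on opposite sides of a direct decomposition.
The next result shows that this does happen.

\begin{Theorem}\label{thm:example}
For each prime $p$, there are countable valuated groups $H$ and $K$, both killed
by $p^3$, such that $K$ and $H\oplus K$ are simply presented but $H$ is not.
\end{Theorem}

\begin{proof}
Let $X$ be the forest described by the left-hand part of the following table, and
$W$ the forest described by its last two columns. Here $n$ ranges over the
non-negative integers.
\[
\setlength{\arraycolsep}{4pt}
\begin{array}{c|cccccccc|cc}
x & y & a_n & a'_n & z_n & b_n & b'_n & c_n & c'_n & k_n & k'_n\\ \hline
px & 0 & y & a_n & 0 & z_n & b_n & z_n & c_n & 0 & k_n\\
v(x) & \omega & 4n{+}3 & 4n & 4n{+}4 & 4n{+}3 & 4n & 4n{+}2 & 4n{+}1 & 4n{+}3 & 4n
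\end{array}
\]
Put $G=\Sp(X)$ and $K=\Sp(W)$. Define $\iota\colon K\to G$ by
\[
\iota k_n=a_n-a_{n+1}-b_{n+1}+c_{n+1},\qquad
\iota k'_n=a'_n-a'_{n+1}-b'_{n+1}+c'_{n+1}.
\]
We have $p\,\iota k'_n=\iota k_n$ and $p\,\iota k_n=y-y-z_{n+1}+z_{n+1}=0$, and
no value is decreased, so $\iota$ is a morphism. Likewise there is a morphism
$\rho\colon G\to K$ with
\[
\rho a_n=k_n,\qquad \rho a'_n=k'_n,\qquad \rho b_n=-k_n,\qquad \rho b'_n=-k'_n,
\]
which kills all other nodes. Since $\rho\iota k'_n=k'_n-k'_{n+1}+k'_{n+1}=k'_n$,
we have $\rho\iota=1$. Hence $G\cong H\oplus K$, where $H=\ker\rho$. We shall show
that $H$ fails $(\ast)$.

Let $Z=\tau y$, and let $T_n=\tau a_n=\tau k_n$. Then $\ch(Z)$ is the down-set
generated by the strictly increasing sequence $T_0<T_1<\cdots$, so it is
non-empty and has no maximal member. The node $y$ has type $Z$, and no node of
$W$ does. Thus $\gr_ZG\neq0$ and $\gr_ZK=0$, and so $\gr_ZH\neq0$.

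Now let $T\in\ch(Z)$. We compute $U_TG$ by Corollary~\ref{cor:count}.
\begin{itemize}
\item The roots $y$ and $z_n$ have grandchildren, so none of them has type $T$.
\item Each of $a_n$, $b_n$ and $c_n$ has a single child, and contributes nothing.
The primed nodes have no children.
\item The two children of $z_n$ have incomparable types, since $v(b_n)>v(c_n)$
whereas $v(b'_n)<v(c'_n)$. Both types are therefore maximal in $\ch(\tau z_n)$,
and $z_n$ contributes nothing.
\item The node $y$ contributes $1$ if $T$ is one of the $T_n$, and $0$ otherwise.
\end{itemize}
So $\dim U_TG$ is $1$ if $T$ is one of the $T_n$, and is $0$ otherwise. The same
is true of $\dim U_TK$, where the only contributions come from the roots $k_n$.
Since $U_TG\cong U_TH\oplus U_TK$, we conclude that $U_TH=0$ for every
$T\in\ch(Z)$. Thus $H$ fails $(\ast)$, and by Theorem~\ref{thm:crit} it is not
simply presented.
\end{proof}

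Explicitly, $H$ is generated by the elements $a'_n+b'_n$ and $c'_n$. It contains
$y$, and the elements $(a_n+b_n)-c_n$ are $p$th roots of $y$ whose divisibility
increases with $n$. But each is a difference of two elements of incomparable
types, and so cannot be a node in any presentation.

\section{Groups of exponent $p^2$}\label{sec:p2}

The example just given needs a node with two children of incomparable types.
These children must have children of their own, and this accounts for the
exponent $p^3$. In this last section we show that no other construction can do
better, whatever the cardinality.

\begin{Theorem}\label{thm:p2}
If $G$ is a summand of a simply presented valuated group and $p^2G=0$, then $G$
is simply presented.
\end{Theorem}

\begin{proof}
By Theorem~\ref{thm:char}, $G$ has a cell basis $B$. Let $B_1$ consist of the
members whose type is not a value, that is, not the type of a one-node tree.
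Since $pG=G(0^+)$, Lemma~\ref{lem:exp} shows that $B_1$ is a basis of the vector
space $pG$. For $z\in B_1$ put $I_z=\ch(\tau z)$. As $z\neq0$ and $p^2G=0$, each
member of $I_z$ is a value. Again by Lemma~\ref{lem:exp}, $pG(\alpha)$ is spanned
by those $z$ with $\alpha\in I_z$.

Call a cell system $Y$ \emph{suitable} if it generates a subcomplex and satisfies
the following conditions: it begins with $B_1$; each later member has a value as
its type, and has its $p$th multiple in $B_1\cup\{0\}$; and if $I_z$ has a
greatest member, then every child of $z$ in $Y$ has that type. For example, $B_1$
is suitable.

Let $Y$ be suitable, and put $A=\gen Y$. Since $p(G/A)=0$, the types in a cell
basis of $G/A$ are values, and so are totally ordered. Each non-zero element of
$G/A$ is therefore a cell over $0$, whose type is the least one in its support.
By Lemma~\ref{lem:quot}(a), it follows that if $g\in G(\beta)$ and $g\notin A$,
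then $g+A$ contains a cell over $A$ whose type is a value $\alpha\geq\beta$.

\emph{First, given $z\in B_1$ and $\beta\in I_z$, we can lengthen $Y$ suitably by
at most one cell so that $z$ has a child of type at least $\beta$.} We may assume
that $\beta$ is the greatest member of $I_z$ if there is one, and that $z$ has no
such child yet. Choose $g\in G(\beta)$ with $pg=z$. The space $p(A\cap G(\beta))$
is spanned by the members of $B_1$ which have a child in $Y$ of type at least
$\beta$, and so $g\notin A$. Let $w\in g+A$ be a cell over $A$ of type
$\alpha\geq\beta$. Since $w-g\in A\cap G(\beta)$, we have
\[
pw=z+\sum_i n_iz_i\qquad(0<n_i<p),
\]
where the $z_i$ are distinct members of $B_1\setminus\{z\}$, each having a child
in $Y$. As $pw\in pG(\alpha)$, the value $\alpha$ lies in $I_z$ and in each
$I_{z_i}$. If $\alpha$ is greatest in $I_{z_i}$, let $r_i$ be a child of $z_i$ in
$Y$; this has type $\alpha$. Otherwise, choose $r_i\in G\up\alpha$ with
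$pr_i=z_i$. Then $w-\sum n_ir_i$ is a cell of type $\alpha$ over $A$, and its
$p$th multiple is $z$. Adjoining it proves the assertion.

\emph{Second, given $g\in G$, we can lengthen $Y$ suitably by finitely many cells
so that $g\in\gen Y$.} We may assume that $g$ is a cell over $A$, of type a value
$\alpha$. For each $z\in\supp pg$ such that $\alpha$ is not greatest in $I_z$,
the first step provides a child of type greater than $\alpha$. This does not
change $\gr_\alpha A$, and so $g$ remains a cell. Now subtract from $g$ multiples
of children in $Y$ of type at least $\alpha$. In this way we may assume that each
$z\in\supp pg$ has no child in $Y$, and has $\alpha$ as the greatest member of
$I_z$.

We continue by induction on the size of $\supp pg$. If this is at most $1$, we
adjoin an appropriate multiple of $g$ by an integer prime to $p$. Otherwise, we
use the first step to adjoin a child of one $z\in\supp pg$, and subtract a
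multiple of that child from $g$ so as to remove $z$ from the support. Some
childless $z'$ remains in the support. By Lemma~\ref{lem:kernel}(b), the class of
$pg$ in $V_\alpha G$ is therefore outside the image of $\gr_\alpha\gen Y$. So the
new $g$ is a cell over the new $\gen Y$, and the induction proceeds.

Finally, suppose that $\gen Y$ is standard, as it is when $Y=B_1$. We apply the
second step repeatedly, first to a prescribed element of $G$, and thereafter to a
finite standard subgroup containing all of the cells adjoined so far. After
$\omega$ steps, $\gen Y$ is standard again. Iterating, and taking unions at limit
stages, we reach a suitable cell basis $Y$ of $G$. Then $Y\cup\{0\}$ is a
subforest of $G$. By Lemma~\ref{lem:exp}, each element of $G$ has a unique
expansion in terms of $Y$, and its value is the least value in its support. So
$\Sp(Y\cup\{0\})\to G$ is an isomorphism.
\end{proof}

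\end{document}
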